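\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\dO}{d_{\Omega}}

\begin{document}

\title{Gromov hyperbolicity and finite type without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kobayashi distance of a smoothly bounded domain in $\Cb^d$ is Gromov hyperbolic exactly when the boundary has finite D'Angelo type, provided that the pluricomplex Green function satisfies a biholomorphically invariant uniformity condition. The condition holds on convex and $\Cb$-convex domains, where the equivalence is due to Zimmer and to Sarkar. It also holds on locally $\Cb$-convexifiable domains, on domains with squeezing function bounded below, and on domains with bounded intrinsic geometry. An example of Edigarian shows that it cannot be omitted. The proofs use pluripotential theory and need no explicit description of the Kobayashi metric.
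\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

This paper compares two properties of a smoothly bounded domain $\Omega\subset\Cb^d$: Gromov hyperbolicity of its Kobayashi distance $\dO$, and finite type in the sense of D'Angelo. Balogh and Bonk~\cite{BB} proved hyperbolicity for strongly pseudoconvex domains and asked about domains of finite type. Zimmer~\cite[Theorem 1.1]{Z16} showed that the two properties are equivalent for convex domains, and Sarkar~\cite{Sar} recently extended this to $\Cb$-convex domains. Finite type is also known to be sufficient for locally convexifiable domains~\cite{Z16}, for pseudoconvex domains in $\Cb^2$~\cite{Fia}, and for pseudoconvex domains of Levi corank one~\cite{Zha}; see~\cite{GW} for another proof in some of these cases. On the other hand, Edigarian~\cite{Edi} found a pseudoconvex domain of finite type in $\Cb^3$ which is not Gromov hyperbolic. So some further hypothesis is needed.

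In each of the positive results above, that hypothesis concerns the shape of the boundary. We replace it by a biholomorphically invariant condition. Let $\Bb\subset\Cb^d$ be the unit ball, and let $G_\Omega(\cdot,p)$ be the pluricomplex Green function with pole $p$.

\begin{definition}\label{def:charts}
A bounded domain $\Omega\subset\Cb^d$ has \emph{uniform Green charts} if there is $c_0\in(0,1]$ such that for every $p\in\Omega$ there is a holomorphic embedding $\Phi_p:\Bb\to\Omega$ with $\Phi_p(0)=p$ and
\[
\exp G_\Omega(\Phi_p(\zeta),p)\geq c_0|\zeta| \quad\text{for all }\zeta\in\Bb .
\]
\end{definition}

The left side is always at most $|\zeta|$, so the condition says that the Schwarz lemma is sharp up to a constant. Our main result is:

\begin{theorem}\label{thm:main}
Suppose $\Omega\subset\Cb^d$ is a bounded domain with $C^\infty$ boundary and uniform Green charts. Then $(\Omega,\dO)$ is Gromov hyperbolic if and only if $\Omega$ has finite type.
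\end{theorem}

We also identify the Gromov boundary.

\begin{proposition}\label{prop:boundary}
Suppose that the two conditions in Theorem~\ref{thm:main} hold. Then the identity of $\Omega$ extends to a homeomorphism from the Gromov compactification onto $\overline\Omega$.
\end{proposition}

The hypothesis holds in several familiar situations.

\begin{corollary}\label{cor:classes}
Suppose $\Omega$ is a bounded domain with $C^\infty$ boundary which satisfies one of the following.
\begin{enumerate}
\item Every boundary point has a neighborhood $U$ such that $\Omega\cap U$ is biholomorphic to a bounded $\Cb$-convex domain.
\item The squeezing function of $\Omega$ is bounded below by a positive constant.
\item $\Omega$ has bounded intrinsic geometry in the sense of~\cite{Z21}.
\item There is $s>0$ such that every $p\in\Omega$ admits a holomorphic embedding $\Phi_p:\Bb\to\Omega$ with $\Phi_p(0)=p$ and a plurisubharmonic $\lambda_p:\Omega\to[0,1]$ for which $\lambda_p\circ\Phi_p-s|\zeta|^2$ is plurisubharmonic.
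\end{enumerate}
Then $(\Omega,\dO)$ is Gromov hyperbolic if and only if $\Omega$ has finite type.
\end{corollary}

\begin{remark}\label{rem:classes} \
\begin{enumerate}
\item Case (1) with $U=\Cb^d$ gives the equivalences of Zimmer and Sarkar. In cases (2)--(4), to our knowledge, neither implication was known.
\item The condition in case (4) is the one used in~\cite{Z25} to define weakly holomorphic homogeneous regular manifolds. The embeddings and weights it asks for are part of the hypotheses of Catlin's Bergman kernel estimate~\cite[Theorem 6.1]{Cat}. They have been constructed on pseudoconvex domains of finite type in $\Cb^2$~\cite{Cat}, on those of Levi corank one~\cite{Cho94}, and on those with locally diagonalizable Levi form~\cite{CD}. Thus we recover the results of~\cite{Fia,Zha} and obtain hyperbolicity for the last class.
\item In Example~\ref{ex:KN} we verify (4) by hand for a domain which has Levi corank $d-1$ at a point where no change of coordinates makes it $\Cb$-convex.
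\end{enumerate}
\end{remark}

The theorem also turns curvature assumptions into information about the boundary.

\begin{corollary}\label{cor:curv}
Suppose $\Omega$ is a simply connected bounded domain with $C^\infty$ boundary, carrying a complete K\"ahler metric whose sectional curvature lies between two negative constants. Then $\Omega$ has finite type.
\end{corollary}

For convex domains, Bracci, Gaussier and Zimmer~\cite{BGZ} proved this under a weaker curvature assumption.

We now describe the two halves of the proof. Write $\delta(x)$ for the Euclidean distance from $x$ to $\partial\Omega$. Necessity of finite type uses much less than Definition~\ref{def:charts}.

\begin{theorem}\label{thm:nec}
Suppose $\Omega$ is a bounded domain with $C^\infty$ boundary, and that for some $o\in\Omega$ and $c,C>0$
\begin{equation}\label{eq:growth}
\dO(o,x)\geq c\log\frac1{\delta(x)}-C\quad\text{for all }x\in\Omega .
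\end{equation}
If $(\Omega,\dO)$ is Gromov hyperbolic, then there are $C',\epsilon>0$ such that $|x-p|\le C'\delta(p)^\epsilon$ whenever $\dO(x,p)<1$. Moreover, every boundary point has type at most $1/\epsilon$.
\end{theorem}

\begin{remark}
Power bounds of this kind were proved for convex domains in~\cite{Z22} and for $\Cb$-convex domains in~\cite{Sar}. On those domains normal segments are quasi-geodesics. Here we only know that they make definite progress at a positive proportion of scales, and we show that this is enough.
\end{remark}

For sufficiency we study the map $T_t$ which pushes points a distance $t$ along the inward normal (see Section~\ref{sec:push}).

\begin{theorem}\label{thm:contract}
Suppose $\Omega$ is a bounded domain with $C^\infty$ boundary of finite type and with uniform Green charts. Then there are $C,\beta,t_0>0$ such that for all $x,y\in\Omega$ and $0<t\le t_0$
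\[
\delta(y)\le e^{C(1+\dO(x,y))}\delta(x),\qquad
\dO(T_tx,T_ty)\le e^{C(1+\dO(x,y))}\left(\frac{\delta(x)}t\right)^{\beta}.
\]
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item Wang and Zimmer~\cite{WZ} showed that an infinitesimal expansion property of this kind leads to hyperbolicity. We pass from Theorem~\ref{thm:contract} to hyperbolicity by comparing $\Omega$ with a hyperbolic cone, as in~\cite{BB}.
\item The difficulty is that the charts $\Phi_p$ are not given by any formula, so we have no model domains to rescale to. Following D'Angelo~\cite{DA}, we polarize a Taylor polynomial of a defining function. Suppose the polarization is at most $e^\kappa\delta(p)$ on the chart at $p$, for every $p$. Then pieces of size $\kappa^{-2}$ of each chart lie in polynomial polyhedra close to the boundary. B\'ezout's theorem and the Green function show that such polyhedra contract at a power rate when they are pushed inward. This contraction improves the bound $e^\kappa$ to a power of $\kappa$, so $\kappa$ is bounded.
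\end{enumerate}
\end{remark}

\subsection{Motivation from bounded geometry}
Definition~\ref{def:charts} is modeled on the Green function estimates that Zimmer proved for domains with bounded intrinsic geometry~\cite[Theorem 6.4]{Z21} and for weakly holomorphic homogeneous regular manifolds~\cite[Theorem 3.4]{Z25}. On the domain of Edigarian, hyperbolicity fails together with comparability of the invariant metrics~\cite{Edi}. Theorem~\ref{thm:main} shows that a finite type domain can only fail to be hyperbolic by failing to have uniform Green charts. We do not know the converse.

\begin{question}
Suppose $\Omega$ is a smoothly bounded pseudoconvex domain of finite type and $\dO$ is Gromov hyperbolic. Does $\Omega$ have uniform Green charts?
\end{question}

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $\Delta\subset\Cb$ is the unit disk, and $|\cdot|$ is the Euclidean norm.
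\item $K_\Omega$ is the infinitesimal Kobayashi metric, normalized by $K_\Delta(0;1)=1$.
\item $B_\Omega(p,R)=\{x\in\Omega:\dO(p,x)<R\}$ and $g_\Omega=\exp G_\Omega$.
\item The letters $c,C$ denote positive constants which may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.
\end{itemize}

\subsection{The Kobayashi metric and the Green function}
Let $\Omega$ be a bounded domain. The distance $\dO$ is the integrated form of $K_\Omega$. It is also the largest pseudodistance for which every holomorphic map $\Delta\to\Omega$ is $1$-Lipschitz. We have $K_\Omega(x;v)\le|v|/\delta(x)$. If $\dO$ is complete, then it is proper and geodesic, and $\Omega$ is pseudoconvex.

The function $G_\Omega(\cdot,p)$ is the largest negative plurisubharmonic function $u$ on $\Omega$ for which $u(z)-\log|z-p|$ is bounded above near $p$; see~\cite{Kli}. Holomorphic maps do not increase it, and $g_\Omega(z,p)\ge|z-p|/\diam\Omega$. On the ball,
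\[
g_\Bb(\zeta,\omega)=\tanh d_\Bb(\zeta,\omega)\le|\zeta|+|\omega| .
\]

\subsection{Finite type}
Let $r$ be a smooth defining function. The \emph{type} of $\xi\in\partial\Omega$ is the supremum of $\ord_0(r\circ\gamma)/\ord_0(\gamma-\xi)$ over nonconstant germs of holomorphic curves with $\gamma(0)=\xi$. The domain has \emph{finite type} if the type of every boundary point is finite. We use two results on a bounded pseudoconvex domain $\Omega$ with $C^\infty$ boundary.

\begin{theorem}[Diederich--Forn\ae ss~\cite{DF77}]\label{thm:DF}
There are $\eta\in(0,1]$ and a plurisuperharmonic function $\psi$ on $\Omega$ with $\psi\asymp\delta^\eta$.
\end{theorem}

\begin{theorem}[Cho~\cite{Cho92}]\label{thm:cho}
If $\Omega$ has finite type, there is $\epsilon>0$ such that $K_\Omega(x;v)\gtrsim\delta(x)^{-\epsilon}|v|$.
\end{theorem}

\subsection{Gromov hyperbolic spaces}\label{sec:gromov}
We refer to~\cite{BH} for the definitions. In a geodesic Gromov hyperbolic space there is $k\ge1$ such that every nearest point projection $\pi$ onto a geodesic segment $\sigma$ satisfies
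\begin{equation}\label{eq:proj}
d(\pi x,\pi y)\le\max\{k,\;k+d(x,y)-d(x,\sigma)-d(y,\sigma)\};
\end{equation}
see~\cite[Chapter 10, Proposition 2.1]{CDP}.

The \emph{cone} over a bounded metric space $(Z,\mathsf d)$ is $Z\times(0,\diam Z]$ with the metric
\[
2\log\frac{\mathsf d(\xi,\xi')+\max\{u,u'\}}{\sqrt{uu'}} .
\]
It is Gromov hyperbolic and roughly geodesic~\cite[Theorem 7.2]{BS}. A geodesic space quasi-isometric to it is therefore hyperbolic, by~\cite[Theorem 4.1]{BS} and~\cite[Theorem III.H.1.9]{BH}. The quasi-isometry changes Gromov products by bounded multiplicative and additive amounts~\cite[Proposition 5.5]{BS}.

\subsection{Pushing points inward}\label{sec:push}
Suppose $\Omega$ is bounded with $C^\infty$ boundary. Truncating the signed distance to $\partial\Omega$, we obtain a smooth function $r$ on $\Cb^d$ with $\Omega=\{r<0\}$ and $|\nabla r|\le1$, which has bounded derivatives of every order and equals the signed distance near $\partial\Omega$. On $\Omega$ we have $|r|\le\delta\lesssim|r|$. Put
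\[
\nu=-\nabla r,\qquad T_t(x)=x+t\nu(x),\qquad \xi_t=\xi+t\nu(\xi)\quad(\xi\in\partial\Omega).
\]
Fix $r_0\in(0,1)$ so small that $r$ is the signed distance within $10r_0$ of $\partial\Omega$, and that
\begin{equation}\label{eq:transversal}
r(z+t\nu(x))\le r(z)-t/2
\end{equation}
whenever $x\in\overline\Omega$, $\delta(x)\le r_0$, $|z-x|\le r_0$ and $0\le t\le r_0$. Let $t_0=r_0/4$. For $0<s,t\le 2r_0$ we have $\delta(\xi_t)=t$, $T_t(\xi_s)=\xi_{s+t}$ and $\dO(\xi_s,\xi_t)\le|\log(t/s)|$.

\begin{lemma}\label{lem:push}
There is $L\ge1$ such that the following hold for $0<t\le t'\le t_0$ and $x,z\in\Omega$.
\begin{enumerate}
\item The path $s\mapsto T_sx$, $t\le s\le t'$, lies in $\Omega$ and has Kobayashi length at most $2\log(t'/t)$.
\item If $|z-x|\le1/L$, then $\dO(z+t\nu(x),T_tz)\le L|z-x|$.
\item $T_t$ is $L$-Lipschitz for $\dO$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|z-x|\le t_0$, then $z+t\nu(x)$ lies in $\Omega$ at distance at least $t/2$ from the boundary. This follows from~\eqref{eq:transversal} if $\delta(x)\le r_0$, and it is clear otherwise. Taking $z=x$ gives (1). Since $|T_tz-(z+t\nu(x))|\lesssim t|z-x|$, we also get (2).

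Let $f:\Delta\to\Omega$ be holomorphic and $x=f(0)$. Then $|f(\lambda)-x|\le|\lambda|\diam\Omega$, so $f+t\nu(x)$ maps a disk of fixed radius into $\Omega$. Together with (2), this gives $\dO(T_tf(0),T_tf(\lambda))\le C|\lambda|$ for small $\lambda$, with $C$ independent of $f$ and $t$. Precomposing with automorphisms of $\Delta$ and subdividing, we see that $T_t\circ f$ is $C$-Lipschitz for $d_\Delta$. After enlarging $L$, this proves (3).
\end{proof}

\section{Uniform Green charts}

In this section $\Omega$ is a bounded domain with uniform Green charts.

\begin{lemma}\label{lem:charts}
There is $b\in(0,1)$, depending only on $c_0$, such that the following hold for all $p\in\Omega$.
\begin{enumerate}
\item If $g_\Omega(z,p)<c_0$, then $z=\Phi_p(\zeta)$ with $|\zeta|\le g_\Omega(z,p)/c_0$.
\item $B_\Omega(p,bs)\subset\Phi_p(s\Bb)$ for $0<s\le1$.
\end{enumerate}
In particular $\dO$ is complete and $\Omega$ is pseudoconvex.
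\end{lemma}

\begin{proof}
For $s<1$, let $u=G_\Omega(\cdot,p)$ on $\Phi_p(\Bb)$, and let $u=\max\{G_\Omega(\cdot,p),\log c_0s\}$ outside $\Phi_p(s\overline\Bb)$. The two formulas agree on the overlap. So $u$ is a negative plurisubharmonic function with a logarithmic pole at $p$, and $u\le G_\Omega(\cdot,p)$. Letting $s\to1$ gives $g_\Omega(\cdot,p)\ge c_0$ outside $\Phi_p(\Bb)$, which implies (1).

Put $a=c_0^2/4$. Let $x=\Phi_p(\zeta)$ with $|\zeta|\le a$, let $f:\Delta\to\Omega$ be holomorphic with $f(0)=x$, and let $|\lambda|\le a$. Both $g_\Omega(p,x)$ and $g_\Omega(f(\lambda),x)$ are at most $a$. By (1), both $p$ and $f(\lambda)$ lie in $\Phi_x(\frac{c_0}4\overline\Bb)$. Hence $g_\Omega(f(\lambda),p)\le c_0/2$, and (1) gives $f(\lambda)\in\Phi_p(\Bb)$. The Cauchy estimate for $\Phi_p^{-1}\circ f$ on $a\Delta$ now shows that
\[
K_\Omega(\Phi_p(\zeta);d\Phi_p(v))\ge a|v|\qquad(|\zeta|\le a).
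\]
So a curve starting at $p$ with length less than $a^2s$ stays in $\Phi_p(as\Bb)$. This is (2) with $b=a^2$. By (2), every Cauchy sequence is eventually contained in a compact set.
\end{proof}

Now assume that $\partial\Omega$ is $C^\infty$. The mean value inequality for the function $\psi\circ\Phi_p$, with $\psi$ as in Theorem~\ref{thm:DF}, gives
\begin{equation}\label{eq:mean}
\int_\Bb\delta(\Phi_p(\zeta))^\eta\,dV(\zeta)\lesssim\delta(p)^\eta .
\end{equation}

\begin{proposition}\label{prop:growth}
The estimate~\eqref{eq:growth} holds on $\Omega$.
\end{proposition}

\begin{proof}
Let $m(p)>0$ be the infimum of $\psi$ on $B_\Omega(p,b/8)$, and suppose $\dO(p,q)\le b/8$. Both $B_\Omega(p,b/8)$ and $B_\Omega(q,b/8)$ lie in $\Phi_p(\frac14\Bb)$. The preimage of the second ball contains a Euclidean ball of radius $b/16$. Given $x=\Phi_p(\zeta)\in B_\Omega(p,b/8)$, apply the mean value inequality to $\psi\circ\Phi_p$ on the ball of radius $1/2$ about $\zeta$, which contains $\frac14\Bb$. We obtain $\psi(x)\ge(b/8)^{2d}m(q)$. Thus $m(p)\ge(b/8)^{2d}m(q)$. Iterating along a geodesic gives
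\[
\delta(x)^\eta\gtrsim m(x)\gtrsim e^{-C\dO(o,x)}. \qedhere
\]
\end{proof}

\part{A necessary condition}

\section{Hyperbolicity forces finite type}

In this section we prove Theorem~\ref{thm:nec}. For $p\in\Omega$ and $R>0$ put
\[
E_R(p)=\sup\{|x-p|:x\in B_\Omega(p,R)\}.
\]

\begin{lemma}\label{lem:schwarz}
On any bounded domain, $E_R(p)\le\tanh(R\coth1)\,E_{R+1}(p)$.
\end{lemma}

\begin{proof}
For a unit vector $e$, the function $h(z)=\langle z-p,e\rangle/E_{R+1}(p)$ maps $B_\Omega(p,R+1)$ into $\Delta$. If $f:\Delta\to\Omega$ is holomorphic and $f(0)\in B_\Omega(p,R)$, then $f$ maps $\tanh(1)\Delta$ into $B_\Omega(p,R+1)$. Hence $K_\Delta(h(x);dh(v))\le\coth(1)K_\Omega(x;v)$ for $x\in B_\Omega(p,R)$. Integrating along a curve from $p$ to $x$ of length less than $R$ gives $|h(x)|\le\tanh(R\coth1)$.
\end{proof}

\begin{lemma}\label{lem:paths}
Suppose $X$ is a geodesic Gromov hyperbolic space and $A\ge1$. There is $R_0\ge1$ such that for every $R>0$ there is $\ell_0$ with the following property. Let $\gamma_1$ be a path whose endpoints are at distance $\ell\ge\ell_0$. Let $\gamma_2$ be a path whose endpoints are within $R$ of the corresponding endpoints of $\gamma_1$. If both paths have length at most $A\ell$, then some point of $\gamma_1$ is within $R_0$ of some point of $\gamma_2$.
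\end{lemma}

\begin{proof}
Let $\sigma$ be a geodesic joining the endpoints of $\gamma_1$. Take $\pi$ and $k$ as in~\eqref{eq:proj}, and put $S=8kA$. Divide $\gamma_i$ into at most $A\ell/S+1$ arcs of length at most $S$, with division points $x_j$. The intervals $[\pi x_j,\pi x_{j+1}]$ cover $\sigma$, except for two end pieces of length at most $2R$ each.

By~\eqref{eq:proj}, the intervals with $d(x_j,\sigma)\ge S$ have total length at most $\ell/8+k$. Every other interval has length at most $S+k$, and so lies within $2S+k$ of $x_j$. Thus for large $\ell$, more than half of $\sigma$ lies within $2S+k$ of $\gamma_i$. This holds for $i=1,2$, so $R_0=4S+2k$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By~\eqref{eq:growth} the space $(\Omega,\dO)$ is proper, hence geodesic. We may assume $c\le1$. Let $L$ be as in Lemma~\ref{lem:push}, let $R_0$ be given by Lemma~\ref{lem:paths} for $A=8/c$, and put $R_1=LR_0+1$. Let $\ell_0$ correspond to $R=L(R_1+1)$, and fix $D$ with $cD/4\ge\max\{\ell_0,1\}$.

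It is enough to estimate $E_1(p)$ for $p=\xi_{s_0}$, where $\xi\in\partial\Omega$ and $s_0\le t_0$. Put $s_j=e^{jD}s_0$ and $p_j=\xi_{s_j}$ for $0\le j\le n$, where $n$ is the largest index with $s_n\le t_0$. Then $\dO(p_j,p_{j+1})\le D$. Call $j<n$ \emph{good} if $\dO(p_j,p_{j+1})\ge cD/2$, and let $m$ be the number of good indices. Since $p_n$ lies in a fixed compact set and $nD\le\log(1/s_0)$,
\[
c\log\frac1{s_0}-C\le\dO(p_0,p_n)\le mD+\frac c2\log\frac1{s_0}.
\]
Therefore
\begin{equation}\label{eq:many}
m\ge\frac{c}{2D}\log\frac1{s_0}-C .
\end{equation}

\noindent\textbf{Claim:} If $j$ is good and $j<i\le n$, then $E_{R_1+1}(p_j)\le E_{R_1}(p_i)+3s_i$.

\medskip
Let $q\in B_\Omega(p_j,R_1+1)$, and consider the paths $\gamma_1(s)=T_sp_j$ and $\gamma_2(s)=T_sq$ for $s_j\le s\le s_{j+1}-s_j$. By Lemma~\ref{lem:push} they have length at most $2D$, and their corresponding endpoints are within $R$ of each other. The endpoints of $\gamma_1$ are at distance at least $cD/2-\log2\ge cD/4$. So Lemma~\ref{lem:paths} gives parameters $s,s'$ with $\dO(T_sp_j,T_{s'}q)\le R_0$.

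Put $u=s_i-s_j-s\in[0,t_0]$. Then $T_uT_sp_j=p_i$, and hence $q'=T_uT_{s'}q$ lies in $B_\Omega(p_i,R_1)$. Since $|q-q'|\le2s_i$ and $|p_i-p_j|\le s_i$, the claim follows.

\medskip
Suppose $m\ge1$. Let $j_1<\dots<j_m$ be the good indices, and put $e_k=E_{R_1}(p_{j_k})$. Note that $s_{j_k}\le e^{-(m-k)D}$. The claim and Lemma~\ref{lem:schwarz} give a fixed $\theta<1$ with
\[
e_k\le\theta e_{k+1}+3e^{-(m-k-1)D}\qquad(1\le k<m).
\]
As $e_m\le\diam\Omega$, we get $e_1\lesssim\theta_1^m$ for a fixed $\theta_1\in(\max\{\theta,e^{-D}\},1)$. The map $T_{s_{j_1}-s_0}$ sends $B_\Omega(p,1)$ into $B_\Omega(p_{j_1},R_1)$ and moves points by at most $s_{j_1}$. So $E_1(p)\le e_1+2s_{j_1}\lesssim\theta_1^m$. The last bound is trivial when $m=0$. By~\eqref{eq:many} there is $\epsilon>0$ with $E_1(p)\lesssim\delta(p)^\epsilon$.

Finally, let $\gamma$ be a germ of a holomorphic curve at $\xi\in\partial\Omega$ with $\ord_0(\gamma-\xi)=\mu$, and suppose $|r(\gamma(\lambda))|\le C_1|\lambda|^k$ with $k\ge1$. For small $s>0$ put $t=4C_1s^k$. By~\eqref{eq:transversal}, the map $\lambda\mapsto\gamma(s\lambda)+t\nu(\xi)$ sends $\Delta$ into $\Omega$. Since $d_\Delta(0,1/2)<1$,
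\[
s^\mu\asymp|\gamma(s/2)-\xi|\le E_1(\xi_t)\lesssim s^{k\epsilon}.
\]
Letting $s\to0$ gives $k/\mu\le1/\epsilon$.
\end{proof}

\part{A sufficient condition}

\section{Polynomial polyhedra}

The aim of this section is the following estimate, in which the boundary of $\Omega$ plays no role.

\begin{proposition}\label{prop:poly}
Suppose $\Omega\subset\Cb^d$ is a bounded domain with uniform Green charts, $m\ge d$ and $N\ge1$. Put $\alpha=N^{-d}$. There is $C=C(c_0,d,m,N)$ with the following property. Let $H:\Cb^d\to\Cb^m$ be a polynomial map of degree at most $N$, and let $R\ge C$ be such that $\{|H|<R\}\subset\Omega$. Then every connected subset of $\{|H|\le1\}$ has $\dO$-diameter at most $CR^{-\alpha}$.
\end{proposition}

We first reduce the number of polynomials to $d$. This is a uniform version of the usual construction of a Weierstrass polydisk.

\begin{lemma}\label{lem:reduce}
There is $c=c(d,m,N)\in(0,1]$ such that for every $H$ as above there is a linear map $A:\Cb^m\to\Cb^d$ of norm at most one with the following property. Every connected subset of $\{|AH|<c\}$ which meets $\{|H|<c\}$ is contained in $\{|H|<1\}$.
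\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=d$ is trivial, so let $m>d$. The polynomials of degree at most $D$ on $\Cb^m$ form a space of dimension comparable to $D^m$. Their compositions with $H$ lie in a space of dimension $O(D^d)$. So for some $D=D(d,m,N)$ there is a polynomial $Q$ of degree at most $D$, with coefficient vector of norm one, such that $Q\circ H=0$.

Choose a unit vector $e$ such that $Q$ does not vanish identically on $\Cb e$. There are then $s\in(\frac14,\frac12)$ and $c_1\in(0,\frac14)$ such that
\[
Q(y+\lambda e)\ne0\quad\text{when } y\perp e,\ |y|\le c_1,\ |\lambda|=s .
\]
The same $e,s,c_1$ work for all polynomials near $Q$. By compactness of the sphere of coefficients, $c_1$ can be chosen independently of $Q$.

Let $A_1$ be the orthogonal projection onto $e^\perp\cong\Cb^{m-1}$. On $\{|A_1H|<c_1\}$ the function $|\langle H,e\rangle|$ omits the value $s$. So on a connected subset which meets $\{|H|<c_1\}$ we have $|\langle H,e\rangle|<s$, and hence $|H|<1$. The induction hypothesis applied to $A_1H/c_1$ gives $A_2$ and $c_2$. Take $A=A_2A_1$ and $c=c_1c_2$.
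\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $E\subset\{|H|\le1\}$ be connected and nonempty. Apply Lemma~\ref{lem:reduce} to $H/R$, and put $\varepsilon=1/(cR)$ and $F=\varepsilon AH$. We may assume that $\varepsilon$ is small. Then $|F|\le\varepsilon$ on $E$, and the component $W$ of $\{|F|<1\}$ containing $E$ satisfies
\[
W\subset\{|H|<R\}\subset\Omega .
\]
Since $W$ is bounded, $F:W\to\Bb$ is proper. It is therefore a branched covering, and by B\'ezout's theorem it has $n\le N^d$ sheets. Fix a regular value $y$ with $|y|<\varepsilon$, and let $z_1,\dots,z_n\in W$ be its preimages.

Suppose $x\in W$, $|F(x)|<2\varepsilon$, and $dF_x$ is invertible. On the set of regular values define
\[
v(w)=\sum_{z\in W,\ F(z)=w}G_\Omega(z,x).
\]
This function is negative and plurisubharmonic, so it extends plurisubharmonically across the analytic set of critical values. All terms are negative, and near $F(x)$ one of them is at most $\log|w-F(x)|+O(1)$. Thus $v\le G_\Bb(\cdot,F(x))$, and in particular
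\[
\sum_{i=1}^nG_\Omega(z_i,x)\le\log3\varepsilon .
\]
So $g_\Omega(z_i,x)\le(3\varepsilon)^\alpha$ for some $i$. By Lemma~\ref{lem:charts}(1), $\dO(z_i,x)\le C_1R^{-\alpha}$.

The points $x$ considered are dense in $W\cap\{|F|<2\varepsilon\}$. Hence $E$ is covered by $n$ closed Kobayashi balls of radius $C_1R^{-\alpha}$. Since $E$ is connected, its diameter is at most $2nC_1R^{-\alpha}$.
\end{proof}

\section{Polarizing the defining function}

In this section we prove Theorem~\ref{thm:contract}, and $\Omega$ is as in its statement.

Take $\epsilon\le\eta$ in Theorem~\ref{thm:cho}. Since $\Phi_p$ does not increase the Kobayashi metric, $\|d\Phi_p\|\lesssim(\delta\circ\Phi_p)^\epsilon$ on $\frac34\Bb$. By~\eqref{eq:mean} and H\"older's inequality, the integral of $\|d\Phi_p\|$ over $\frac34\Bb$ is $O(\delta(p)^\epsilon)$. The mean value inequality then gives $\|d\Phi_p\|\lesssim\delta(p)^\epsilon$ on $\frac12\Bb$. Replacing $\Phi_p$ by $\Phi_p(\cdot/2)$, and adjusting $c_0$ and $b$, we may assume
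\begin{equation}\label{eq:small}
|\Phi_p(\zeta)-p|\lesssim\delta(p)^\epsilon\qquad(\zeta\in\Bb).
\end{equation}

Fix $N\ge1$ with $(N+1)\epsilon\ge1$, and define
\[
P_p(z,w)=\sum_{|I|+|J|\le N}\frac{\partial^I\bar\partial^Jr(p)}{I!\,J!}\,(z-p)^I\,\overline{(w-p)}^J .
\]
By Taylor's theorem, $|r(z)-P_p(z,z)|\lesssim|z-p|^{N+1}$ on $\Cb^d$. In particular
\begin{equation}\label{eq:taylor}
|r(z)-P_p(z,z)|\lesssim|z-p|^{N+1}\lesssim\delta(p)\qquad(z\in\Phi_p(\Bb)).
\end{equation}
The main step is a bound off the diagonal.

\begin{proposition}\label{prop:polar}
There is $C>0$ such that $|P_p(x,y)|\le C\delta(p)$ for all $p\in\Omega$ and all $x,y\in\Phi_p(\frac12\Bb)$.
\end{proposition}

We need two lemmas. The first says that a bound on the polarization produces contraction.

\begin{lemma}\label{lem:contract}
There are $C,\beta>0$ with the following property. Let $p,q\in\Omega$ satisfy $\delta(p)\le r_0$ and $|q-p|\le r_0/2$. Let $\Psi:\Bb\to\Cb^d$ be a holomorphic embedding, and let $h>0$ be such that
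\[
|x-q|^{N+1}\le h\quad\text{and}\quad|P_q(x,y)|\le h\qquad\text{for all }x,y\in\Psi(\Bb).
\]
Then for $Ch\le t\le r_0$ the set $\Psi(\frac12\Bb)+t\nu(p)$ lies in $\Omega$ and has $\dO$-diameter at most $C(h/t)^\beta$.
\end{lemma}

\begin{proof}
No nonzero holomorphic polynomial vanishes on the open set $\Psi(\Bb)$. So the holomorphic polynomials of degree at most $N$ have a basis $H=(H_1,\dots,H_m)$ such that the functions $H_i\circ\Psi$ are orthonormal in $L^2(\Bb)$. By the mean value inequality, $|H|\le C_1$ on $\Psi(\frac12\Bb)$, where $C_1=C_1(d,N)\ge1$. Write
\[
P_q(z,w)=\sum_{i,j}c_{ij}H_i(z)\overline{H_j(w)},\qquad z_k-q_k=\sum_ib_{ki}H_i(z).
\]
Computing the coefficients as inner products gives $|c_{ij}|\lesssim h$ and $|b_{ki}|\lesssim h^{1/(N+1)}$.

These identities hold on all of $\Cb^d$. So if $R\ge1$ and $|H(z)|<C_1R$, then
\[
|z-q|^{N+1}\lesssim hR^{N+1}\quad\text{and}\quad|r(z)|\lesssim hR^{N+1}.
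\]
Choose $R$ with $R^{N+1}=ct/h$, where $c$ is so small that these bounds give $|z-q|\le r_0/2$ and $r(z)\le t/4$. By~\eqref{eq:transversal},
\[
\{|H|<C_1R\}+t\nu(p)\subset\Omega .
\]
If $t/h$ is large enough, Proposition~\ref{prop:poly} applies to $H(\cdot-t\nu(p))/C_1$. This proves the lemma with $\beta=\alpha/(N+1)$.
\end{proof}

The second lemma is an inequality of Bernstein--Markov type.

\begin{lemma}\label{lem:markov}
Let $\kappa\ge2$, and let $U(\zeta,\omega)$ be holomorphic in $(\zeta,\bar\omega)$ on $\frac12\Bb\times\frac12\Bb$. Suppose that
\[
|U|\le e^\kappa\quad\text{and}\quad\int_{\frac12\Bb}|U(\zeta,\zeta)|^\eta\,dV\le A .
\]
Then there is $C=C(A,\eta,d)$ such that $|U(\zeta,\zeta)|\le\kappa^C$ for $|\zeta|\le\frac14$, and $|U(\zeta,\omega)|\le\kappa^C$ for $|\zeta|,|\omega|\le\kappa^{-2}$.
\end{lemma}

\begin{proof}
The homogeneous part of $U$ of degree $j$ in $(\zeta,\bar\omega)$ is at most $2^{-j}e^\kappa$ when $|\zeta|,|\omega|\le\frac14$. So the Taylor polynomial $Q$ of degree $n=\lceil2\kappa\rceil$ satisfies $|U-Q|\le1$ there.

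Put $q(\zeta)=Q(\zeta,\zeta)$, and let $S$ be the maximum of $|q|$ on $\frac14\overline\Bb$. By Markov's inequality on the ball~\cite{Kel}, each differentiation multiplies the supremum norm on $\frac14\overline\Bb$ of a polynomial of degree at most $n$ by at most $Cn^2$. Hence $|q|\ge S/2$ on a subset of $\frac14\Bb$ of volume at least $cn^{-4d}$. The integral bound then gives $S^\eta\lesssim n^{4d}$, which is the first assertion.

Markov's inequality also gives $|\partial^I\bar\partial^Jq(0)|\le(Cn^2)^{|I|+|J|}S$. Summing the Taylor series,
\[
|Q(\zeta,\omega)|\le S\exp\big(Cn^2(|\zeta|+|\omega|)\big),
\]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polar}]
For small $\tau>0$ let
\[
\Lambda(\tau)=\sup\left\{\frac{|P_p(x,y)|}{\delta(p)}:\delta(p)\ge\tau,\ x,y\in\Phi_p(\tfrac12\Bb)\right\}.
\]
This number is finite, because $P_p(x,y)$ is bounded for $p,x,y\in\Omega$. Put $\kappa=\max\{2,\log\Lambda(\tau)\}$. We will show that $\Lambda(\tau)\le\kappa^C$. Here and below, constants are independent of $\tau$, and we absorb constant factors into powers of $\kappa$. The inequality gives $\kappa\le\max\{2,C\log\kappa\}$. So $\kappa$ is bounded independently of $\tau$, which proves the proposition.

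Suppose $\delta(q)\ge\tau$. By~\eqref{eq:mean} and~\eqref{eq:taylor}, Lemma~\ref{lem:markov} applies to the function $P_q(\Phi_q(\zeta),\Phi_q(\omega))/\delta(q)$. Using~\eqref{eq:taylor} again and Lemma~\ref{lem:charts}(2), we obtain
\begin{align}
\delta(x)&\le\kappa^C\delta(q)&&\text{for }x\in B_\Omega(q,b/4),\label{eq:a}\\
|P_q(x,y)|&\le\kappa^C\delta(q)&&\text{for }x,y\in\Phi_q(\kappa^{-2}\Bb).\label{eq:b}
\end{align}

Now fix $p$ with $s:=\delta(p)\ge\tau$, and fix $x_i=\Phi_p(\zeta_i)$ with $|\zeta_i|<\frac12$ for $i=1,2$. We must show that $|P_p(x_1,x_2)|\le\kappa^Cs$. This is clear when $s$ is bounded below. So by~\eqref{eq:small} we may assume that $2s\le r_0/4$ and that $|\Phi_p-p|\le r_0/4$.

Consider the paths
\[
\gamma_i(u)=\Phi_p(u\zeta_i)+2s\nu(p),\qquad0\le u\le1 .
\]
By~\eqref{eq:transversal}, the map $\Phi_p+2s\nu(p)$ sends $\Bb$ into $\{x\in\Omega:\delta(x)\ge s\}$. So $\gamma_i$ has Kobayashi length less than one, and~\eqref{eq:a} and~\eqref{eq:b} hold at every point $q$ of $\gamma_i$. We have $\delta(\gamma_i(0))=3s$. Applying~\eqref{eq:a} a bounded number of times gives $\delta\le\kappa^Cs$ along $\gamma_i$.

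By~\eqref{eq:taylor} and~\eqref{eq:b}, at each point $q$ of $\gamma_i$ we may apply Lemma~\ref{lem:contract} with $\Psi=\Phi_q(\kappa^{-2}\,\cdot)$ and $h=\kappa^{C_1}s$. The set $\Psi(\frac12\Bb)$ contains $B_\Omega(q,b\kappa^{-2}/2)$, so $\gamma_i$ splits into $O(\kappa^2)$ arcs, each contained in one of these sets. Write
\[
p'=p+(2s+t)\nu(p),\qquad x_i'=x_i+(2s+t)\nu(p).
\]
Adding the bounds for the translated arcs gives
\[
\dO(p',x_i')\le C\kappa^2(h/t)^\beta\qquad\text{for }Ch\le t\le r_0 .
\]
Take $t=\kappa^{C_2}s$, where $C_2$ is so large that $t\ge Ch$ and $C\kappa^2(h/t)^\beta<b\kappa^{-2}$.

If $t>r_0$, then $|P_p(x_1,x_2)|\lesssim1\lesssim t$ and we are done. Otherwise $\delta(p')=3s+t\ge\tau$, and $x_1',x_2'\in\Phi_{p'}(\kappa^{-2}\Bb)$ by Lemma~\ref{lem:charts}(2). So~\eqref{eq:b} gives $|P_{p'}(x_1',x_2')|\le\kappa^Cs$. Finally, $x_i'-p'=x_i-p$, and the derivatives of $r$ at $p$ and $p'$ differ by $O(s+t)$. Hence
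\[
|P_p(x_1,x_2)|\le|P_{p'}(x_1',x_2')|+C(s+t)\le\kappa^Cs. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
We may assume $\beta\le\epsilon$. Suppose first that $\dO(x,y)\le b/8$, so that $y\in\Phi_x(\frac14\Bb)$. Proposition~\ref{prop:polar} and~\eqref{eq:taylor} give $\delta(y)\lesssim\delta(x)$. We claim that also
\begin{equation}\label{eq:local}
\dO(T_tx,T_ty)\lesssim(\delta(x)/t)^\beta\qquad(0<t\le t_0).
\end{equation}
If $t/\delta(x)$ is at most a fixed large constant, this follows from Lemma~\ref{lem:push}(3). Otherwise $\delta(x)$ is small. By Proposition~\ref{prop:polar}, we may then apply Lemma~\ref{lem:contract} with $p=q=x$, $\Psi=\Phi_x(\cdot/2)$ and $h=C\delta(x)$. This gives
\[
\dO(T_tx,y+t\nu(x))\lesssim(\delta(x)/t)^\beta .
\]
By Lemma~\ref{lem:push}(2) and~\eqref{eq:small}, we also have $\dO(y+t\nu(x),T_ty)\lesssim\delta(x)^\epsilon$. This proves~\eqref{eq:local}.

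For general $x,y$, divide a geodesic from $x$ to $y$ into $O(1+\dO(x,y))$ pieces of length at most $b/8$. Multiplying the estimates for $\delta$ gives the first inequality of the theorem, at every point of the geodesic. Adding the estimates~\eqref{eq:local} then gives the second.
\end{proof}

\section{The proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary}}

Let $\Omega$ be a bounded domain with $C^\infty$ boundary and uniform Green charts. If $\dO$ is Gromov hyperbolic, then $\Omega$ has finite type by Proposition~\ref{prop:growth} and Theorem~\ref{thm:nec}.

Conversely, suppose $\Omega$ has finite type. Every point of $\Omega$ is at bounded Kobayashi distance from the collar $X=\{\xi_s:\xi\in\partial\Omega,\ 0<s\le t_0\}$. We will show that $X$ is quasi-isometric to a cone. For $\xi,\xi'\in\partial\Omega$ let
\[
\varrho(\xi,\xi')=\sup\{t\in(0,t_0]:\dO(\xi_t,\xi'_t)>1\},
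\]
with $\sup\emptyset=0$. Then
\begin{equation}\label{eq:above}
\dO(\xi_t,\xi'_t)\le C\qquad\text{whenever }0<t\le t_0\text{ and }t\ge\varrho(\xi,\xi').
\end{equation}
This holds by continuity if $t<t_0$, and by compactness if $t=t_0$. For $x=\xi_s$ and $y=\xi'_{s'}$ in $X$, put $M(x,y)=\max\{\varrho(\xi,\xi'),s,s'\}$.

\begin{lemma}\label{lem:M}
For $x,y$ as above, $M(x,y)\le e^{C(1+\dO(x,y))}\min\{s,s'\}$.
\end{lemma}

\begin{proof}
Suppose $e^{C(1+\dO(x,y))}s\le t\le t_0$, with $C$ large. By Theorem~\ref{thm:contract}, each of the numbers $s/t$, $s'/t$ and $\dO(\xi_{s+t},\xi'_{s'+t})$ is at most $1/3$. Hence $\dO(\xi_t,\xi'_t)\le1$. This bounds $\varrho(\xi,\xi')$ by $e^{C(1+\dO(x,y))}s$. Theorem~\ref{thm:contract} bounds $s'$ in the same way. The lemma follows by symmetry.
\end{proof}

We can join $x$ to $y$ through the points $\xi_M$ and $\xi'_M$, where $M=M(x,y)$. So~\eqref{eq:above} and Lemma~\ref{lem:M} give
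\begin{equation}\label{eq:qi}
\frac1C\log\frac{M(x,y)^2}{ss'}-C\le\dO(x,y)\le\log\frac{M(x,y)^2}{ss'}+C .
\end{equation}

\begin{lemma}\label{lem:rho}
For $\xi,\xi',\xi''\in\partial\Omega$,
\[
|\xi-\xi'|^{1/\epsilon}\lesssim\varrho(\xi,\xi')\lesssim|\xi-\xi'|,\qquad
\varrho(\xi,\xi')\lesssim\max\{\varrho(\xi,\xi''),\varrho(\xi'',\xi')\}.
\]
\end{lemma}

\begin{proof}
If $t\ge C|\xi-\xi'|$ with $C$ large, then the segment from $\xi_t$ to $\xi'_t$ has Kobayashi length at most one. So $\varrho(\xi,\xi')\lesssim|\xi-\xi'|$.

If $t>0$ and $\varrho(\xi,\xi')\le t\le t_0$, then by~\eqref{eq:above} the points $\xi_t$ and $\xi'_t$ are joined by a curve of bounded Kobayashi length. On this curve $\delta\lesssim t$ by Theorem~\ref{thm:contract}. So its Euclidean length is $O(t^\epsilon)$ by Theorem~\ref{thm:cho}, and $|\xi-\xi'|\lesssim t^\epsilon$. This proves the lower bound.

For the last inequality we may assume $\xi\ne\xi'$. Let $t>0$ be the maximum on its right side. Then $\dO(\xi_t,\xi'_t)\le C$ by~\eqref{eq:above}, and Lemma~\ref{lem:M} gives $\varrho(\xi,\xi')\lesssim t$.
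\end{proof}

Thus $\varrho$ is a quasi-metric. By Frink's lemma~\cite[Section 2.2]{BuS}, there are $\gamma>0$ and a metric $\mathsf d$ on $\partial\Omega$ with $\mathsf d\asymp\varrho^\gamma$. Rescale $\mathsf d$ so that it has diameter $t_0^\gamma$. The map $\xi_s\mapsto(\xi,s^\gamma)$ is a bijection from $X$ onto the cone over $(\partial\Omega,\mathsf d)$. The distance between the images of $x$ and $y$ is
\[
\gamma\log\frac{M(x,y)^2}{ss'}+O(1).
\]
By~\eqref{eq:qi} this map is a quasi-isometry. Since $(\Omega,\dO)$ is geodesic, it is Gromov hyperbolic by Section~\ref{sec:gromov}. This proves Theorem~\ref{thm:main}.

In the cone, the Gromov product of the images of $x$ and $y$ is $\gamma\log(1/M(x,y))+O(1)$. By Section~\ref{sec:gromov} and Lemma~\ref{lem:rho}, for $x,y\in X$ the Gromov product $(x|y)_o$ in $\Omega$ is therefore comparable, up to multiplicative and additive constants, to
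\[
\log\frac1{|x-y|+\delta(x)+\delta(y)} .
\]
So a sequence converges at infinity in the sense of Gromov exactly when it converges to a point of $\partial\Omega$. Two such sequences are equivalent exactly when their Euclidean limits agree. The same comparison matches the neighborhoods of boundary points in the two compactifications. This proves Proposition~\ref{prop:boundary}. \qed

\part{Examples}

\section{Domains with uniform Green charts}

Since $g_\Omega(z,p)\ge|z-p|/\diam\Omega$, small Euclidean balls serve as charts over any compact subset of $\Omega$. So it is enough to construct charts near the boundary.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We show that $\Omega$ has uniform Green charts in each case.

\textbf{Case (2).} There is $s>0$ such that every $p$ admits an injective holomorphic map $F:\Omega\to\Bb$ with $F(p)=0$ and $F(\Omega)\supset s\Bb$. Since $g_\Omega(\cdot,p)\ge|F|$, we can take $\Phi_p(\zeta)=F^{-1}(s\zeta)$.

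\textbf{Case (1).} Bounded convex domains satisfy (2) by~\cite{KZ}, and bounded $\Cb$-convex domains do by~\cite{NA}. So each $\Omega\cap U$ has uniform Green charts. Suppose $U$ contains the Euclidean ball of radius $2s$ about $p$, where $s<\diam\Omega$. Define
\[
u(z)=\max\{G_{\Omega\cap U}(z,p),\ \log(|z-p|/s)\}
\]
on $\Omega\cap U$, and $u(z)=\log(|z-p|/s)$ on the rest of $\Omega$. This function is plurisubharmonic, has a logarithmic pole at $p$, and is less than $\log(\diam\Omega/s)$. Hence
\[
G_\Omega(\cdot,p)\ge G_{\Omega\cap U}(\cdot,p)-\log(\diam\Omega/s)\quad\text{on }\Omega\cap U .
\]
So the chart of $\Omega\cap U$ at $p$ is also a chart for $\Omega$. Compactness of $\partial\Omega$ makes the constants uniform.

\textbf{Case (3).} Let $\operatorname{dist}$ be the distance of the K\"ahler metric in the definition of bounded intrinsic geometry. By~\cite[Theorem 5.1]{Z21} there are holomorphic embeddings $\Phi_p:\Bb\to\Omega$ with $\Phi_p(0)=p$ and $\operatorname{dist}(\Phi_p(\zeta),p)\asymp|\zeta|$. By~\cite[Theorem 6.4]{Z21}, $G_\Omega(z,p)=\log\operatorname{dist}(z,p)+O(1)$ when this distance is less than a fixed constant. Restrict $\Phi_p$ to a smaller ball of fixed radius.

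\textbf{Case (4).} We use Sibony's cutoff argument~\cite{Sib}; compare~\cite[Theorem 3.4]{Z25}. Let $\chi:\Bb\to[0,1]$ be smooth and compactly supported, with $\chi=1$ near $0$. Choose $A$ so that $\chi(\zeta)\log|\zeta|+As|\zeta|^2$ is plurisubharmonic. Regard $\chi\log|\zeta|$ as a function on $\Omega$ by means of $\Phi_p$, extending it by zero. Then $\chi\log|\zeta|+A\lambda_p-A-1$ is negative and plurisubharmonic, with a logarithmic pole at $p$. So $G_\Omega(\Phi_p(\zeta),p)\ge\log|\zeta|-A-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curv}]
Such a domain has bounded intrinsic geometry~\cite{Z21}; see also~\cite{Z25}. The K\"ahler metric is Gromov hyperbolic, since $\Omega$ is simply connected and the curvature is bounded above by a negative constant. By Wu and Yau~\cite{WY} it is bi-Lipschitz to the Kobayashi metric. Now apply Corollary~\ref{cor:classes}.
\end{proof}

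We end with a hyperbolic domain built from the polynomial of Kohn and Nirenberg~\cite{KN}.

\begin{example}\label{ex:KN}
Let $d\ge3$ and $\phi_1(z)=|z|^2$. For $2\le j\le d$ let
\[
\phi_j(z)=|z|^8+\tfrac{15}7|z|^2\Real z^6+|z|^{10}.
\]
Let $A>0$ be a regular value of $\sum_j\phi_j(z_j)$, and put $\rho=\sum_j\phi_j(z_j)-A$. Let $\Omega$ be the component of $\{\rho<0\}$ containing $0$. It is bounded and pseudoconvex with real analytic boundary, so it has finite type~\cite{DF78,DA}.

At $\xi=(\sqrt A,0,\dots,0)$ the Levi form vanishes identically. Moreover, no smooth complex hypersurface through $\xi$ avoids $\Omega$, so $\Omega$ is not $\Cb$-convex in any coordinates near $\xi$. Indeed, such a hypersurface would be tangent to $\partial\Omega$, and would contain a curve $(\sqrt A+h(z),z,0,\dots,0)$ with $h(0)=0$ on which $\rho\ge0$. This forces $h=O(z^8)$ and
\[
1+\tfrac{15}7\cos6\theta+\Real(ae^{8i\theta})\ge0
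\]
for some $a\in\Cb$ and all $\theta$. Averaging against $1-\cos6\theta$ gives $1-\frac{15}{14}\ge0$, which is false.

We now verify condition (4) of Corollary~\ref{cor:classes} at points near the boundary. This will show that $\dO$ is Gromov hyperbolic. Put $m_1=1$ and $m_j=4$ for $j\ge2$. On bounded sets, $\partial\bar\partial\phi_j\asymp|z|^{2m_j-2}$ and $|\nabla\phi_j|\lesssim|z|^{2m_j-1}$. For $p$ near $\partial\Omega$ let
\[
\sigma=-\rho(p),\qquad\ell_j=|p_j|+\sigma^{1/2m_j},\qquad\tau_j=\sqrt\sigma\,\ell_j^{1-m_j}\le\sigma^{1/2m_j}.
\]

\emph{The weight.} Let $\chi$ be a smooth compactly supported function on $\Cb$ which equals $|z|^2$ on $\Delta$. For a small fixed $\varepsilon>0$ put
\[
v=\rho/\sigma+\varepsilon\sum_j\chi(\sigma^{-1/2m_j}z_j).
\]
On $\Omega$ the Levi form of $v$ is diagonal, and its $j$-th entry is at least a constant times $(|z_j|+\sigma^{1/2m_j})^{2m_j-2}/\sigma$. So $e^v$ is plurisubharmonic and uniformly bounded on $\Omega$. The $z_j$-derivative of $v-\rho/\sigma$ is $O(1/\tau_j)$. Hence, at points where $\rho>-2\sigma$ and $|z_j-p_j|<\tau_j/2$ for all $j$, the Levi form of $e^v$ is at least a constant times
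\begin{equation}\label{eq:levi}
\sigma^{-2}|\partial\rho|^2+\sum_j\tau_j^{-2}|dz_j|^2 .
\end{equation}

\emph{The chart.} On the disk $|z_j-p_j|<\tau_j$ the Laplacian of $\phi_j$ is $O(\sigma/\tau_j^2)$. Subtracting its logarithmic potential, we can write
\[
\phi_j=\phi_j(p_j)+\Real h_j+e_j,
\]
where $h_j$ is holomorphic, $h_j(p_j)=e_j(p_j)=0$, and $|\nabla e_j|\lesssim\sigma/\tau_j$. It follows that $|h_j'|\lesssim\sqrt\sigma/\tau_j$. Choose $k$ with $|\nabla\phi_k(p_k)|\gtrsim1$. Then $\tau_k\asymp\sqrt\sigma$ and $|h_k'(p_k)|\asymp1$. Put
\[
w_j=(z_j-p_j)/\tau_j\quad(j\ne k),\qquad w_k=\sigma^{-1}\sum_jh_j(z_j).
\]
In the variables $(z_j-p_j)/\tau_j$, the map with components $w_j$ $(j\ne k)$ and $\sqrt\sigma\,w_k$ is uniformly bounded on the unit polydisk, and its Jacobian at the center is bounded below. It therefore has an inverse on a ball of fixed radius. So for a small fixed $c$, the coordinates $w$ define an embedding of $\{|w|<c\}$, centered at $p$, on which $|z_j-p_j|\lesssim c\tau_j$. There
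\[
\rho=-\sigma+O(c\sigma),\qquad2\sigma^{-1}\partial\rho=dw_k+O\Big(\sum_j\tau_j^{-1}|dz_j|\Big).
\]
Thus the image lies in $\Omega$, and~\eqref{eq:levi} dominates a constant multiple of $|dw|^2$ on it. After rescaling $w$ and $e^v$, this is condition (4).
\end{example}

\end{document}
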